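\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\na}{\nabla}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\Lom}[1]{L^{#1}(\Omega)}
\newcommand{\nT}[2]{\|#1\|_{#2,T}}

\title{A short proof of boundedness in a virus infection model with saturated chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Hu and Lankeit on global bounded classical solutions of the Neumann problem for
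\begin{align*}
 u_t&=\Delta u-\na\cdot\Big(\frac{u}{(1+u)^{\alpha}}\na v\Big)-uw+\kappa-u,\\
 v_t&=\Delta v+uw-v,\\
 w_t&=\Delta w-w+v
\end{align*}
in a bounded smooth domain of $\R^n$, where $\kappa\ge0$. One argument covers all dimensions under the condition
\[
 \alpha>\max\Big\{\frac12,\frac n4\Big\},
\]
which coincides with theirs for $n\ge5$ and is weaker for $n\le4$. It consists of an elementary differential inequality and four applications of the standard heat semigroup estimates.\\
\textbf{Math Subject Classification (2020):} 35Q92, 35K57, 35A01, 35B45, 92C17
\end{abstract}

\section{Introduction}

The basic model of virus dynamics within a host (\cite{nowak_may}) consists of three ODEs for the densities $u$ of healthy cells, $v$ of infected cells and $w$ of free virus. To describe spatial patterns in early HIV infection, Stancevic et al.\ \cite{stancevic} added diffusion and an attraction of healthy cells by infected ones. If this attraction is allowed to weaken at high cell densities and the coefficients are normalized, the resulting problem is
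\begin{subequations}\label{sys}
\begin{align}
 u_t&=\Delta u-\na\cdot(S(u)\na v)-uw+\kappa-u,\qquad S(u):=\frac{u}{(1+u)^{\alpha}},\label{sys:u}\\
 v_t&=\Delta v+uw-v,\label{sys:v}\\
 w_t&=\Delta w-w+v,\label{sys:w}\\
 &\partial_\nu u=\partial_\nu v=\partial_\nu w=0\quad\text{on }\partial\Om,\\
 &(u,v,w)(\cdot,0)=(u_0,v_0,w_0),
\end{align}
\end{subequations}
posed in a domain $\Om\subset\R^n$ for
\begin{equation}\label{init}
 0\le u_0\in C^0(\Ombar),\qquad 0\le v_0\in W^{1,\infty}(\Om),\qquad 0\le w_0\in C^0(\Ombar).
\end{equation}

Without saturation ($\alpha=0$), solutions are known to be bounded if the taxis term carries a sufficiently small coefficient (\cite{BPTW}), whereas a variant with an elliptic second equation admits blow-up (\cite{tao_winkler}). Boundedness can also be enforced by weakening the conversion term $uw$ (\cite{fuest}), by nonlinear diffusion (\cite{wang_wang,BLLL}) or by logistic damping (\cite{le}). For \eqref{sys} itself, Hu and Lankeit \cite[Thm.~1.1]{hu_lankeit} obtained global bounded solutions whenever
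\begin{equation}\label{cond:HL}
 \alpha>\frac12+\frac{n^2}{6n+4}\quad\text{if }1\le n\le4,
 \qquad\qquad
 \alpha>\frac n4\quad\text{if }n\ge5.
\end{equation}
Saturated sensitivities were studied further in \cite{winkler_maynowak,pan_wang_hu}.

The difficulty lies in the source $uw$ of \eqref{sys:v}. For $1<p\le2\alpha$ the growth of $\io u^p$ is controlled by $\io|\na v|^2$. Testing \eqref{sys:v} by $v$ provides this integral, but also produces $\io uvw$. In \cite{hu_lankeit} this last term is absorbed by means of Gagliardo--Nirenberg inequalities and a second-order estimate for $w$, which in turn requires the treatment of a boundary integral. Two bootstrap iterations then lead from $L^p$ to $L^\infty$.

We shall instead estimate $\io uvw$ crudely by $V\io uw$, where $V$ is one plus the supremum of $v$ up to some time $T$. Since $\io uw$ is dissipated by $\io u$, this immediately gives $\|u\|_{\Lom p}\le CV^{1/p}$. On the other hand, boundedness of the mass of $v$ gives $\|w\|_{\Lom\infty}\le CV^{1-1/q}$ for any $q>\max\{1,\frac n2\}$. Inserting both estimates into \eqref{sys:v}, we find
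\[
 V\le CV^{1+\frac1p-\frac1q},
\]
which bounds $V$ if $q<p$. No Gagliardo--Nirenberg inequality, estimate for derivatives of $w$, boundary integral or iteration is needed, and the outcome is the following.

\begin{theorem}\label{thm:main}
Let $n\ge1$, let $\Om\subset\R^n$ be a bounded domain with smooth boundary, and suppose that $\kappa\ge0$ and
\begin{equation}\label{cond:alpha}
 \alpha>\max\Big\{\frac12,\frac n4\Big\}.
\end{equation}
For all initial data satisfying \eqref{init}, there is a global nonnegative classical solution of \eqref{sys} with
\begin{equation}\label{bound}
 \sup_{t>0}\Big(\|u(\cdot,t)\|_{\Lom\infty}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}+\|w(\cdot,t)\|_{\Lom\infty}\Big)<\infty.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Thm.~1.1]{hu_lankeit}. For $n=1,2,3,4$ the thresholds in \eqref{cond:HL} are $\frac35,\frac34,\frac{10}{11},\frac{15}{14}$ and those in \eqref{cond:alpha} are $\frac12,\frac12,\frac34,1$; for $n\ge5$ the conditions agree. In low dimensions \eqref{cond:HL} has been relaxed before (see \cite{winkler_maynowak}), and we claim no priority for the larger range of $\alpha$.
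\end{remark}

Several ingredients come from earlier work. The mass estimate, and the pairing of $\io u^p$ for $p\le2\alpha$ with $\io v^2$, are taken from \cite{hu_lankeit} and are reproved below. Controlling a reaction term by integrating the equation in which it is a sink is classical (see \cite{pierre}), and is applied to $uw$ in \cite{BLLL}. Closing an estimate through a sublinear inequality for a supremum in time follows \cite[Lemma~3.2]{BBTW} and, most closely, Fuest \cite{fuest}, who likewise uses the mass of $v$ to estimate $w$ sublinearly and so avoids iteration. What we add is the use of $V$ as a coefficient in the energy functional, which lets these devices handle the unmodified term $uw$.

Section \ref{sec:prelim} collects standard facts on the heat semigroup, local existence and the total mass. Section \ref{sec:energy} contains the actual proof.

\section{Local existence and a priori estimates}\label{sec:prelim}

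From now on, $\Om$, $\kappa$, $\alpha$ and $(u_0,v_0,w_0)$ are fixed as in Theorem \ref{thm:main}. The letter $C$ denotes positive constants that may depend on these and on the Lebesgue exponents in use, \emph{but never on $t$ or $T$}. For $f$ defined on $\Om\times(0,T)$ we write
\[
 \nT fq:=\sup_{t\in(0,T)}\|f(\cdot,t)\|_{\Lom q},
 \qquad
 (Jf)(\cdot,t):=\int_0^te^{(t-s)(\Delta-1)}f(\cdot,s)\,ds,
\]
where $(e^{t\Delta})_{t\ge0}$ is the Neumann heat semigroup in $\Om$.

\subsection{Estimates for the heat semigroup}

The semigroup preserves order and constants. Moreover, for $t>0$, $k\in\{0,1\}$ and $1\le q\le r\le\infty$,
\begin{align}
 \|\na^ke^{t\Delta}\varphi\|_{\Lom r}&\le C\Big(1+t^{-\frac k2-\frac n2(\frac1q-\frac1r)}\Big)\|\varphi\|_{\Lom q}
 &&\text{for all }\varphi\in\Lom q,\label{sg:smooth}\\
 \|\na e^{t\Delta}\varphi\|_{\Lom\infty}&\le C\|\varphi\|_{W^{1,\infty}(\Om)}
 &&\text{for all }\varphi\in W^{1,\infty}(\Om).\label{sg:lip}
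\end{align}
For \eqref{sg:smooth} see \cite[Lemma~1.3 (i), (ii)]{winkler_aggregation}. Estimate \eqref{sg:lip} follows from \eqref{sg:smooth} if $t\ge1$. For $t\le1$ it is the usual gradient bound for the Neumann semigroup, which does not require convexity (see \cite{hsu,fywang}).

As is customary, for bounded vector fields $F$ we define $e^{t\Delta}\na\cdot F$ by
\[
 \io(e^{t\Delta}\na\cdot F)\,\varphi=-\io F\cdot\na e^{t\Delta}\varphi\qquad\text{for all }\varphi\in\Lom1.
\]
This agrees with $e^{t\Delta}(\na\cdot F)$ if $F\in C^1(\Ombar;\R^n)$ and $F\cdot\nu=0$ on $\partial\Om$. H\"older's inequality and \eqref{sg:smooth}, applied from $L^1$ to the exponent conjugate to $q$, give
\begin{equation}\label{sg:div}
 \|e^{t\Delta}\na\cdot F\|_{\Lom\infty}\le C\Big(1+t^{-\frac12-\frac n{2q}}\Big)\|F\|_{\Lom q}.
\end{equation}
We will use these estimates in integrated form.

\begin{lemma}\label{lem:J}
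Let $\max\{1,\frac n2\}<q\le\infty$. For all $T>0$ and all bounded measurable functions $f$ and vector fields $F$ on $\Om\times(0,T)$,
\begin{align}
 \nT{Jf}\infty&\le C\nT fq,\label{J:0}\\
 \nT{\na Jf}\infty&\le C\nT f{2q},\label{J:grad}\\
 \nT{J\na\cdot F}\infty&\le C\nT F{2q}.\label{J:div}
\end{align}
If $q=\infty$ and $T\le1$, then $C$ can be replaced by $C\sqrt T$.
\end{lemma}
\begin{proof}
By \eqref{sg:smooth} and \eqref{sg:div}, the inequalities hold with the constant $C\int_0^Te^{-s}(1+s^{-\gamma})\,ds$, where $\gamma=\frac n{2q}$ in \eqref{J:0} and $\gamma=\frac12+\frac n{4q}$ in \eqref{J:grad} and \eqref{J:div}. In each case $\gamma<1$, and $\gamma\le\frac12$ if $q=\infty$.
\end{proof}

\subsection{Local existence}

The local theory is the usual one for chemotaxis systems and makes no use of \eqref{cond:alpha}.

\begin{lemma}\label{lem:local}
There are $\Tmax\in(0,\infty]$ and nonnegative functions
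$u,v,w\in C^0(\Ombar\times[0,\Tmax))\cap C^{2,1}(\Ombar\times(0,\Tmax))$
which solve \eqref{sys}, satisfy $\nT{\na v}\infty<\infty$ for all $T<\Tmax$, and obey
\begin{subequations}\label{mild}
\begin{align}
 u&=e^{t(\Delta-1)}u_0+J(\kappa-uw)-J\na\cdot(S(u)\na v),\label{mild:u}\\
 v&=e^{t(\Delta-1)}v_0+J(uw),\label{mild:v}\\
 w&=e^{t(\Delta-1)}w_0+Jv.\label{mild:w}
\end{align}
\end{subequations}
If $\Tmax<\infty$, then
\begin{equation}\label{norm}
 \nT u\infty+\nT v\infty+\nT{\na v}\infty+\nT w\infty
\end{equation}
tends to infinity as $T\nearrow\Tmax$.
\end{lemma}
\begin{proof}
We follow the standard construction (cf.\ \cite[Thm.~3.1]{horstmann_winkler}). Extend $S|_{[0,\infty)}$ smoothly to $\R$, and consider the Banach space of triples in $C^0(\Ombar\times[0,T])^3$ for which the norm \eqref{norm} is finite. By \eqref{sg:lip}, the triple $e^{t(\Delta-1)}(u_0,v_0,w_0)$ has norm at most
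\[
 R:=C\big(\|u_0\|_{\Lom\infty}+\|v_0\|_{W^{1,\infty}(\Om)}+\|w_0\|_{\Lom\infty}\big).
\]
On the closed ball of radius $R+1$, the expressions $uw$, $v$ and $S(u)\na v$ define bounded Lipschitz maps into $L^\infty$. By the last assertion of Lemma \ref{lem:J}, the right-hand side of \eqref{mild} is therefore a contraction of this ball into itself for some $T>0$ determined by $R$. Linear parabolic regularity theory (\cite{LSU}) shows that the fixed point is a classical solution for $t>0$. As the existence time is determined by a bound for the data, continuation yields a maximal solution with the stated behaviour at $\Tmax$.

On $[0,T]$ with $T<\Tmax$, the functions $u$, $w$ and $\na v$ are bounded, and $|S(u)|$ is at most a multiple of $|u|$. Testing \eqref{sys:u} by the negative part $u_-$ thus gives $\ddt\io u_-^2\le c(T)\io u_-^2$, so $u\ge0$. In the same way we then obtain $\ddt\io(v_-^2+w_-^2)\le2\io(1+u)v_-w_-$, and Gronwall's lemma shows $v,w\ge0$.
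\end{proof}

In what follows, $(u,v,w)$ is this solution and $T\in(0,\Tmax)$ is arbitrary.

\subsection{$L^1$-boundedness of $v$}

Infection does not change the total number of cells, and this bounds the mass of $v$.

\begin{lemma}\label{lem:mass}
We have $\nT v1\le C$.
\end{lemma}
\begin{proof}
Integration of \eqref{sys:u} and \eqref{sys:v} gives $\ddt\io(u+v)+\io(u+v)=\kappa|\Om|$. Hence
$\io v\le\io(u+v)\le\max\{\io(u_0+v_0),\kappa|\Om|\}$.
\end{proof}

\section{A quasi-energy inequality and its consequences}\label{sec:energy}

By \eqref{cond:alpha} we can fix $p$ and $q$ with
\begin{equation}\label{pq}
 \max\Big\{1,\frac n2\Big\}<q<p:=2\alpha,
\end{equation}
so that Lemma \ref{lem:J} applies to both exponents. We set
\[
 U:=1+\nT u\infty,\qquad V:=1+\nT v\infty.
\]
These numbers are finite because $T<\Tmax$. Our task is to bound them independently of $T$.

\subsection{Estimating $\io u^p$}

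The main observation is that $\io u^p$ grows at most linearly with $V$.

\begin{lemma}\label{lem:energy}
We have $\nT up\le CV^{\frac1p}$.
\end{lemma}
\begin{proof}
Testing \eqref{sys:u} by $p(1+u)^{p-1}$ and discarding the nonpositive contribution of $-uw$, we get
\[
 \ddt\io(1+u)^p\le p(p-1)\io(1+u)^{p-2}\big(S(u)\na u\cdot\na v-|\na u|^2\big)+p\io(1+u)^{p-1}(\kappa-u).
\]
Here $S(u)\na u\cdot\na v-|\na u|^2\le\frac14S(u)^2|\na v|^2$, and $(1+u)^{p-2}S(u)^2=\frac{u^2}{(1+u)^2}\le1$ since $p=2\alpha$. By convexity, $p(1+u)^{p-1}(\kappa-u)\le(1+\kappa)^p-(1+u)^p$. With $a:=\frac{p(p-1)}8$ it follows that
\begin{equation}\label{e:1}
 \ddt\io(1+u)^p+\io(1+u)^p\le2a\io|\na v|^2+(1+\kappa)^p|\Om|.
\end{equation}
Next we test \eqref{sys:v} by $2v$ and use $uvw\le Vuw$, and we integrate \eqref{sys:u}. On $(0,T)$ this gives
\begin{align}
 \ddt\io v^2+\io v^2&\le-2\io|\na v|^2+2V\io uw,\label{e:2}\\
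 \ddt\io u+\io u&=-\io uw+\kappa|\Om|.\label{e:3}
\end{align}
If we add \eqref{e:1}, \eqref{e:2} and \eqref{e:3} with the weights $1$, $a$ and $2aV$, all integrals on the right cancel. Since $V\ge1$ does not depend on $t$, the function
\[
 y:=\io(1+u)^p+a\io v^2+2aV\io u
\]
thus satisfies
\[
 y'+y\le(1+\kappa)^p|\Om|+2aV\kappa|\Om|\le CV\qquad\text{on }(0,T).
\]
As $y$ is continuous on $[0,T]$ and $y(0)\le CV$, we conclude that $\io u^p\le y\le CV$ on $[0,T]$.
\end{proof}

\subsection{Boundedness of $v$ and $w$}

We now return to \eqref{sys:v} and find that its source is sublinear in $V$.

\begin{lemma}\label{lem:vw}
We have $V+\nT w\infty+\nT up\le C$.
\end{lemma}
\begin{proof}
By \eqref{mild:w}, \eqref{J:0} and Lemma \ref{lem:mass},
\begin{equation}\label{e:w}
 \nT w\infty\le C+C\nT vq\le C+C\nT v1^{\frac1q}\,V^{1-\frac1q}\le CV^{1-\frac1q}.
\end{equation}
Hence \eqref{mild:v}, \eqref{J:0} with the exponent $p$, and Lemma \ref{lem:energy} yield
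\[
 V\le C+C\nT up\nT w\infty\le CV^{1+\frac1p-\frac1q}.
\]
Thus $V^{\frac1q-\frac1p}\le C$, and $V\le C$ because $q<p$. The other two bounds now follow from \eqref{e:w} and Lemma \ref{lem:energy}.
\end{proof}

\subsection{Boundedness of $u$ and $\na v$. Proof of Theorem \ref{thm:main}}

A second sublinear inequality takes care of the remaining quantities.

\begin{lemma}\label{lem:u}
We have $U+\nT{\na v}\infty\le C$.
\end{lemma}
\begin{proof}
By \eqref{mild:v}, \eqref{sg:lip}, \eqref{J:grad} and Lemma \ref{lem:vw},
\begin{equation}\label{e:gradv}
 \nT{\na v}\infty\le C+C\nT{uw}{2p}\le C+C\nT w\infty\nT up^{\frac12}\,U^{\frac12}\le CU^{\frac12}.
\end{equation}
In \eqref{mild:u} we have $u\ge0$ and $J(\kappa-uw)\le\kappa$, and $0\le S(u)\le u^{\frac12}$ because $\alpha\ge\frac12$. Therefore \eqref{J:div}, Lemma \ref{lem:vw} and \eqref{e:gradv} show that
\[
 U\le C+C\nT{S(u)\na v}{2p}\le C+C\nT up^{\frac12}\,\nT{\na v}\infty\le CU^{\frac12}.
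\]
Hence $U\le C$, and \eqref{e:gradv} gives the bound for $\na v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmata \ref{lem:vw} and \ref{lem:u} bound \eqref{norm} independently of $T\in(0,\Tmax)$. By Lemma \ref{lem:local} we have $\Tmax=\infty$, and letting $T\to\infty$ gives \eqref{bound}.
\end{proof}

\end{document}
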